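\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CZ}{CZ}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Concave Hamiltonians near symplectic submanifolds]
{Concave Hamiltonians and symplectic homology near symplectic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


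\begin{abstract}
We give a short proof of the theorem of Cieliebak, Ginzburg and Kerman
that, in a geometrically bounded symplectically aspherical manifold, the
symplectic homology of every small neighborhood of a closed symplectic
submanifold is non-zero. The proof uses radial Hamiltonians with concave
profile. For these, two elementary inequalities show that the fundamental
class of the submanifold survives in the direct limit. No Floer homology of
non-constant orbits has to be computed, and the range of actions obtained is
sharp.
\end{abstract}

\maketitle

\section{Introduction}

A domain with non-zero symplectic homology has closed characteristics
arbitrarily close to its boundary, \cite{fh}. In \cite{cgk}, Cieliebak,
Ginzburg and Kerman applied this principle to neighborhoods of symplectic
submanifolds. The purpose of this paper is to give a simpler proof of their
main result.

Throughout, $(W,\omega)$ is a geometrically bounded, symplectically
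aspherical manifold and $M\subset W$ is a closed symplectic submanifold of
positive codimension.

\begin{Theorem}[\cite{cgk}]
\label{thm:main}
If $U$ is a small enough open neighborhood of $M$, then
$\SH^{[a,\,b)}(U)\neq 0$ whenever $a$ is sufficiently negative and $b<0$ is
sufficiently close to zero.
\end{Theorem}

The dynamical results of \cite{cgk} come out of the same argument.

\begin{Theorem}[\cite{cgk}]
\label{thm:orbits}
Suppose that a smooth function $H\colon W\to\R$ vanishes on $M$ and is
positive on a punctured neighborhood of $M$. Then the values $\eps$ for
which $\{H=\eps\}$ contains a non-constant contractible periodic orbit are
dense in some interval $(0,\eps_0)$.
\end{Theorem}

\begin{Corollary}[\cite{cgk}]
\label{cor:twisted}
On a closed symplectically aspherical manifold $(M,\sigma)$, the geodesic
flow of any metric, twisted by the magnetic field $\sigma$, has contractible
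periodic orbits for a dense set of low energies.
\end{Corollary}

The proof in \cite{cgk} uses Hamiltonians which are flat near $M$. It
computes the Morse--Bott Floer homology, with its degree shift, of every
sphere bundle of periodic orbits. It then passes from a small tube around
$M$ to a larger one in many steps, each of which requires a moving action
interval and a chain level estimate.

We use instead \emph{concave} functions $f(\rho)$ of the Hamiltonian $\rho$
which rotates the normal fibers, supported in a tube $\{\rho<R\}$. The
argument has two parts.
\begin{itemize}
\item As $f$ decreases from a function of slope less than one, no action
crosses $b$. Hence the Floer homology below $b$ remains equal to $H_*(M)$.
\item An orbit with action less than $-R$ occurs where $f'>1$. Its mean
index is then too small for it to contribute to the degree of $[M]$.
\end{itemize}
A single commutative square combines these two facts. The action interval
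stays fixed along the homotopy, and the non-constant orbits are allowed to be
arbitrarily degenerate.

Let us indicate where the ingredients come from. Squeezing a Hamiltonian
between two models goes back to \cite{fhw,bps,cgk}. It was developed further
by Ginzburg and G\"urel \cite{gg1} and by Kerman \cite{ke}; these two papers
and \cite{cgk} are the closest to ours. The degree $n_0$ used below, and the
idea of discarding orbits because of their index, are taken from \cite{cgk}.
Reading actions from tangent lines is standard, \cite{vi,bps,we}, and concave
profiles occur in calculations for cotangent bundles; see, e.g.,
\cite{stz}. The mean index is due to Salamon and Zehnder \cite{sz}, and was
applied near symplectic extrema in \cite{gg2}. Our contribution is the
observation that concavity and the mean index together make the Floer
homology of the sphere bundles unnecessary.

Theorem \ref{thm:orbits} has since been strengthened in several directions.
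For periodic orbits on almost all levels see \cite{gg1} and, by displacement
methods, \cite{sc,gu}. For all low levels near a Morse--Bott minimum see
\cite{gg2,us}. None of these results is used here.

Section \ref{sec:sh} lists the general facts from Floer theory on which we
rely. The theorems are proved in Section \ref{sec:proofs}. In Section
\ref{sec:tubes}, which is not needed for these proofs, we recover the
calculation of \cite{cgk} for tubular neighborhoods and show that our range
of actions is sharp.

\section{Symplectic homology}
\label{sec:sh}

\subsection{Floer theory}
Let $\dim W=2n$. Asphericity means that $\omega$ and $c_1(TW)$ vanish on
$\pi_2(W)$. Geometric boundedness (see \cite{al}) serves only to make Floer
homology well defined. Our conventions are those of \cite{cgk}.

A compactly supported Hamiltonian $H\colon S^1\times W\to\R$ has the vector
field $X_H$, given by $i_{X_H}\omega=-dH$, and the flow $\varphi_H^\tau$. An
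\emph{orbit} of $H$ will mean a contractible one-periodic orbit. Its action is
$$
\Aa_H(x)=-\int_{D^2}\bar x^*\omega+\int_{S^1}H(\tau,x(\tau))\,d\tau,
$$
where $\bar x$ is any disc bounded by $x$. The set $\Ss(H)$ of actions of
orbits is closed and nowhere dense.

For $-\infty\le a<b<0$, let $\Hh^{a,b}$ be the set of Hamiltonians with
$a,b\notin\Ss(H)$. For $H\in\Hh^{a,b}$, the Floer homology
$\HF^{[a,\,b)}(H)$ is the homology of a complex over $\Z_2$. Its generators
are the orbits with action in $[a,b)$ of a small perturbation of $H$, chosen
so that the orbits with action less than $b$ are non-degenerate. The grading
is by the Conley--Zehnder index $\mu_{\CZ}$, normalized so that a
non-degenerate critical point with small Hessian and Morse index $j$ has
degree $j-n$. We write $\HF^b=\HF^{[-\infty,\,b)}$ and set
$\HF^{-\infty}=0$.

We use the following standard facts. For the first two see \cite{fh,cfh} and
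\cite[Sections 4.4 and 4.5]{bps}.

\begin{itemize}
\item[(F1)] For $H\in\Hh^{a,b}$ there is an exact sequence
$$
\HF^a_k(H)\to \HF^b_k(H)\xrightarrow{\ \Pi\ }\HF^{[a,\,b)}_k(H)
\to\HF^a_{k-1}(H).
$$

\item[(F2)] For $H\ge K$ in $\Hh^{a,b}$ there is a degree preserving map
$$
\sigma_{KH}\colon \HF^{[a,\,b)}(H)\to\HF^{[a,\,b)}(K).
$$
These maps commute with $\Pi$ and satisfy
$\sigma_{LK}\circ\sigma_{KH}=\sigma_{LH}$. If $(1-s)H+sK\in\Hh^{a,b}$ for
all $s\in[0,1]$, then $\sigma_{KH}$ is an isomorphism.

\item[(F3)] (Po\'zniak \cite{po}; see \cite[Theorem 5.2.2]{bps}.) Let
$H\in\Hh^{a,b}$. Suppose that the initial points of the orbits with action
in $[a,b)$ form a closed connected submanifold $P$, and that
$T_zP=\ker\big((d\varphi^1_H)_z-I\big)$ for all $z\in P$. Then
$\HF^{[a,\,b)}(H)\cong H_*(P;\Z_2)$, up to a shift of degree.
\end{itemize}
The last fact is local near $P$. We apply it only once, to the constant
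orbits at a minimum.

\subsection{The mean index}
By \cite{sz}, the complex determinant on $\mathrm{U}(n)$ has a natural
continuous, conjugation invariant extension $\Symp(2n)\to S^1$, which equals
one on unipotent matrices. The \emph{mean index} $\Delta(\Phi)$ of a path
$\Phi$ in $\Symp(2n)$ is $-1/\pi$ times the total change in the argument of
this map along $\Phi$. The sign matches our grading: the path
$e^{2\pi i\lambda\tau}$, $\tau\in[0,1]$, in $\mathrm{U}(1)$ has
$\Delta=-2\lambda$. The mean index is continuous, additive under
concatenation, and invariant under homotopies with fixed end points.

For an orbit $x$, let $\Delta(x)$ be the mean index of the linearized flow
along $x$, in a trivialization of $TW$ which extends over $\bar x$. If $x$ is
non-degenerate, then
\begin{equation}
\label{eq:sz}
|\mu_{\CZ}(x)-\Delta(x)|\le n;
\end{equation}
see \cite{sz} or \cite[Section 2]{gg2}.

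\begin{Lemma}
\label{lemma:degree}
If $\HF_k^{[a,\,b)}(H)\neq 0$, then $H$ has an orbit $x$ with
$a<\Aa_H(x)<b$ and $k\le\Delta(x)+n$.
\end{Lemma}

\begin{proof}
Take a sequence of perturbations as above converging to $H$. Each of them has
an orbit of degree $k$ with action in $[a,b)$. A subsequence of these orbits
converges to an orbit $x$ of $H$, and the actions and mean indices converge
as well. Now use \eqref{eq:sz} and the assumption $a,b\notin\Ss(H)$.
\end{proof}

\subsection{Symplectic homology}
For a relatively compact open set $U\subset W$, let $\Hh^{a,b}(U)$ consist of
the non-positive $H\in\Hh^{a,b}$ supported in $S^1\times U$. By definition,
$$
\SH^{[a,\,b)}(U)=\varinjlim_{H\in\Hh^{a,b}(U)}\HF^{[a,\,b)}(H),
$$
where the limit is taken along the maps $\sigma_{KH}$. Thus a class
$u\in\HF^{[a,\,b)}(H)$ has zero image in $\SH^{[a,\,b)}(U)$ if and only if
$\sigma_{KH}(u)=0$ for some $K\le H$ in $\Hh^{a,b}(U)$.

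\section{Proofs of the main theorems}
\label{sec:proofs}

We take $M$ to be connected; the general case is treated in Remark
\ref{rmk:components}. Set
$$
\dim M=2m,\qquad \codim M=2q>0,\qquad n_0=m-q=n-2q .
$$

\subsection{Proof of Theorem \ref{thm:main}}
Let $p\colon E\to M$ be the symplectic normal bundle, with a compatible
Hermitian structure and a unitary connection. Put $\rho(z)=\pi\|z\|^2$, and
let $X$ be the generator of the circle action
$\psi^\tau(z)=e^{2\pi i\tau}z$. The connection extends the standard primitive
$\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ on the fibers to an invariant one-form
$\theta$ on $E$ with $\theta(X)=\rho$. The symplectic neighborhood theorem
identifies a neighborhood of $M$ in $W$ with a neighborhood of the zero
section, in such a way that
$$
\omega=p^*(\omega|_M)+d\theta .
$$
Cartan's formula gives $i_X\omega=-d\rho$, so $\psi^\tau$ is the Hamiltonian
flow of $\rho$.

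Let $B_R=\{\rho<R\}$, where $R$ is always so small that the closure of $B_R$
lies in this neighborhood. Note that we label tubes by area, whereas
\cite{cgk} labels them by radius. Every small neighborhood of $M$ lies
between two tubes, so Theorem \ref{thm:main} is contained in the following
statement.

\begin{Theorem}
\label{thm:precise}
Let $U$ be open with $B_r\subset U\subset B_R$, and let
\begin{equation}
\label{eq:range}
-\infty\le a\le -R\le -r<b<0 .
\end{equation}
Then $\SH^{[a,\,b)}_{n_0}(U)\neq 0$.
\end{Theorem}

We deduce it from a statement about Floer homology.

\begin{Proposition}
\label{prop:key}
Assume \eqref{eq:range}. There is a Hamiltonian $G\in\Hh^{a,b}(B_r)$, with
$G>-r$ and $\HF_{n_0}^{[a,\,b)}(G)=\Z_2$, such that $\sigma_{KG}$ is
injective in degree $n_0$ for every $K\le G$ in $\Hh^{a,b}(B_R)$.
\end{Proposition}

Indeed, $G\in\Hh^{a,b}(U)\subset\Hh^{a,b}(B_R)$. Hence the generator of
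$\HF_{n_0}^{[a,\,b)}(G)$ has non-zero image in $\SH_{n_0}^{[a,\,b)}(U)$, which
proves Theorem \ref{thm:precise}.

\subsection{Proof of Proposition \ref{prop:key}}

\subsubsection{Reduction to two claims}
A \emph{profile} is a smooth concave function
$f\colon[0,\infty)\to(-\infty,0]$ with compact support in $[0,R)$. It is
non-decreasing, and it vanishes wherever $f'$ does. Let $H_f$ be the function
$f\circ\rho$ on $B_R$, extended by zero to $W$.

Fix a profile $g$, supported in $[0,r)$, with
$$
g'<1\quad\text{and}\quad -r<g(0)<b .
$$
To obtain one, take for $g'$ a smooth non-increasing function with values in
$[0,1)$, compact support in $[0,r)$, and integral greater than $-b$. This is
possible because $-b<r$. Set $G=H_g$.

\begin{Claim}
\label{claim1}
The only non-zero action of $G$ is $g(0)$, and
$\HF^b_*(G)\cong H_{*+n}(M;\Z_2)$. For every profile $f\le g$, we have
$b\notin\Ss(H_f)$ and the map
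$\sigma_{H_fG}\colon\HF^b(G)\to\HF^b(H_f)$ is an isomorphism.
\end{Claim}

\begin{Claim}
\label{claim2}
For every profile $f$ with $a\notin\Ss(H_f)$, we have $\HF^a_{n_0}(H_f)=0$.
\end{Claim}

These claims imply the proposition. Let $K\le G$ belong to $\Hh^{a,b}(B_R)$.
Its support lies in $S^1\times B_{R'}$ for some $R'<R$. Multiplying a profile
which is negative on $[0,R']$ by a large constant, we obtain a profile $f$
with
$$
H_f\le K\le G .
$$
We may assume that $a\notin\Ss(H_f)$. For this it is enough to decrease $a$
slightly, which does not change $\sigma_{KG}$ since $\Ss(G)$ and $\Ss(K)$ are
closed. Consider the commutative square
\begin{equation}
\label{eq:square}
\begin{CD}
\HF^b_{n_0}(G) @>{\sigma_{H_fG}}>> \HF^b_{n_0}(H_f)\\
@V{\Pi}VV @VV{\Pi}V\\
\HF^{[a,\,b)}_{n_0}(G) @>{\sigma_{H_fG}}>> \HF^{[a,\,b)}_{n_0}(H_f).
\end{CD}
\end{equation}
By Claim \ref{claim1}, the upper left group is $H_{2m}(M;\Z_2)=\Z_2$ and the
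top arrow is an isomorphism. So is the left arrow, because $a<g(0)$. The
right arrow is injective by Claim \ref{claim2} and (F1). Therefore the bottom
arrow is injective. It equals $\sigma_{H_fK}\circ\sigma_{KG}$, so
$\sigma_{KG}$ is injective too.

\subsubsection{The orbits of $H_f$}

\begin{Lemma}
\label{lemma:orbits}
Let $f$ be a profile and let $x$ be an orbit of $H_f$ with non-zero action.
Then $x$ lies on a level $\{\rho=t\}$ with $t<R$, and either $t=0$ or the
slope $\lambda=f'(t)$ is a positive integer. In both cases,
$$
\Aa_{H_f}(x)=f(t)-\lambda t\qquad\text{and}\qquad \Delta(x)=-2q\lambda .
$$
\end{Lemma}

\begin{proof}
Outside $B_R$, and wherever $f'(\rho)=0$, the orbits are constant and have
zero action. On $B_R$ the flow of $H_f$ is
$\varphi^\tau(z)=\psi^{\tau f'(\rho(z))}(z)$. Let $z=x(0)$. If $t>0$, then
$\lambda$ must be an integer, and $x$ runs $\lambda$ times around the
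boundary of the disc $D=\{\zeta z\mid \zeta\in\C,\ |\zeta|\le1\}$, which has
area $t$. If $t=0$, then $x$ is constant. This gives the action.

Differentiating the flow at $z$, we find
$$
d\varphi^\tau_z=d\psi^{\lambda\tau}_z\circ(I+\tau N),
\qquad\text{where}\quad N(v)=f''(t)\,d\rho(v)\,X(z).
$$
Here $N^2=0$, since $d\rho(X)=0$. If $t=0$, then $N=0$, and this is the path
$I\oplus e^{2\pi i\lambda\tau}$ on $T_zM\oplus E_z\cong\C^m\oplus\C^q$. Its
mean index is $-2q\lambda$.

If $t>0$, trivialize $TW$ over $D$. As $\lambda$ is an integer, the paths
$L_s(\tau)=d\psi^{\lambda\tau}_{sz}$, for $s\in[0,1]$, form a homotopy of
loops in $\Symp(2n)$ based at $I$. Hence
$\Delta(L_1)=\Delta(L_0)=-2q\lambda$. The path
$d\varphi^\tau_z=L_1(\tau)(I+\tau N)$ is homotopic, with fixed end points, to
$L_1$ followed by $I+\tau N$. The latter path is unipotent and contributes
nothing to $\Delta$.
\end{proof}

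\subsubsection{Proof of Claim \ref{claim1}}
Let $f\le g$ be a profile and let $x$ be an orbit of $H_f$ with non-zero
action. Since $t=0$ or $\lambda\ge1$, and since $g'<1$, we have
\begin{equation}
\label{eq:upper}
\Aa_{H_f}(x)=f(t)-\lambda t\le g(t)-t\le g(0)<b .
\end{equation}
Thus $b\notin\Ss(H_f)$. The same applies to each of the profiles
$(1-s)g+sf\le g$, so $\sigma_{H_fG}$ is an isomorphism by (F2).

Because $g'<1$, the orbits of $G$ with non-zero action are the points of $M$,
and their action is $g(0)$. At these points
$d\varphi^1_G=I\oplus e^{2\pi i g'(0)}$ with $0<g'(0)<1$. By (F3), the group
$\HF^b(G)$ is $H_*(M;\Z_2)$ up to a shift.

The shift is found in the usual way. Perturb $G$ near $M$ by the pull-back of
a small Morse function on $M$, so that $M$ splits into the critical points of
this function. A point of Morse index $j$ has degree $(j-m)-q=j-n$, where the
first term comes from $TM$ and the second from the rotation of the fiber by
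less than a full turn. The complex therefore lies in degrees
$-n,\dots,2m-n$, which forces $\HF^b_*(G)\cong H_{*+n}(M;\Z_2)$. \qed

\subsubsection{Proof of Claim \ref{claim2}}
Let $x$ be an orbit of $H_f$ with non-zero action. A concave function lies
below its tangent lines, so
\begin{equation}
\label{eq:lower}
0=f(R)\le f(t)+\lambda(R-t)=\Aa_{H_f}(x)+\lambda R .
\end{equation}
If $\Aa_{H_f}(x)<a\le-R$, this yields $\lambda>1$, and therefore
$$
\Delta(x)+n=n-2q\lambda<n-2q=n_0 .
$$
By Lemma \ref{lemma:degree}, $\HF^a_{n_0}(H_f)=0$. \qed

\medskip

Proposition \ref{prop:key} and Theorem \ref{thm:main} are now proved.

\begin{Remark}
\label{rmk:components}
Suppose that $M$ is disconnected. All of its components have the same action
$g(0)$. The Floer trajectories which define $\HF^b(G)$ therefore have small
energy and cannot join different components. Applying (F3) to each component,
we again get $\HF^b_*(G)\cong H_{*+n}(M;\Z_2)$. Let $2m$ be the largest
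dimension of a component and let $q=n-m$. Then $\HF^b_{n_0}(G)\neq0$ and
$\Delta(x)\le-2q\lambda$, and the rest of the proof is unchanged.
\end{Remark}

\subsection{Proofs of Theorem \ref{thm:orbits} and Corollary
\ref{cor:twisted}}
Choose $R$ so that $H>0$ on $\bar B_R\setminus M$, and let $\eps_0$ be the
minimum of $H$ on $\partial B_R$. By Sard's theorem and compactness, every
open subinterval of $(0,\eps_0)$ contains an interval $[\eps_1,\eps_2]$ of
regular values of $H|_{B_R}$. Assume that no level of $H|_{B_R}$ with value in
this interval carries a contractible periodic orbit.

Choose $r$ with $H<\eps_1$ on $B_r$. Set $a=-R$ and $b=-r/2$, and let $G$ be
as in Proposition \ref{prop:key}. Let $h$ be a smooth function equal to $-2R$
on $(-\infty,\eps_1]$ and to zero on $[\eps_2,\infty)$, with $h'>0$ in
between. Define $K=h\circ H$ on $B_R$ and $K=0$ elsewhere. Then $K$ is
supported in $B_R$ and $K\le G$. By our assumption, all orbits of $K$ are
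constant, with action $-2R$ or $0$. Hence $K\in\Hh^{a,b}(B_R)$ and
$\HF^{[a,\,b)}(K)=0$. This contradicts Proposition \ref{prop:key} and proves
Theorem \ref{thm:orbits}.

For the corollary, let $W$ be $T^*M$ with the canonical symplectic form plus
the pull-back of $\sigma$. This manifold is known to be geometrically
bounded; see \cite{al} and \cite[Section 2]{cgk}. The form restricts to
$\sigma$ on the zero section, which is thus a symplectic submanifold, and it
vanishes on $\pi_2(W)=\pi_2(M)$. So does $c_1(TW)$, because the fibers are
Lagrangian. Now apply Theorem \ref{thm:orbits} to the kinetic energy. \qed

\section{Symplectic homology of tubular neighborhoods}
\label{sec:tubes}

Inequalities \eqref{eq:upper} and \eqref{eq:lower} also give the following
more precise information about the tubes themselves.

\begin{Proposition}
\label{prop:tubes}
\mbox{}
\begin{enumerate}
\item[(i)] Under \eqref{eq:range}, the natural map
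$\SH_{n_0}^{[a,\,b)}(B_r)\to\SH_{n_0}^{[a,\,b)}(B_R)$ is an isomorphism, and
both groups are $\Z_2$.
\item[(ii)] If $-R<a<b<0$, then $\SH^{[a,\,b)}(B_R)=0$.
\item[(iii)] If $a<b\le-R$, then $\SH_{n_0}^{[a,\,b)}(B_R)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $f\neq0$ be a profile and $c>0$. By Lemma \ref{lemma:orbits} and
concavity, the non-zero actions of $H_{cf}$ are among the numbers
$$
cf(0)\quad\text{and}\quad \max_{t\ge0}\,\big(cf(t)-kt\big),\quad
k=1,2,\dots
$$
Each of these decreases strictly with $c$, since the maximum is attained
where $f<0$. Thus $H_{cf}\in\Hh^{a,b}$ for all but countably many $c$. It
follows that the Hamiltonians $H_f\in\Hh^{a,b}$ with $f'(0)\ge2$ are cofinal
in $\Hh^{a,b}(B_R)$, and we compute the limit with them.

(i) By \eqref{eq:lower}, an orbit with action less than $a$ has $\lambda>1$.
As $\lambda$ is either an integer or $f'(0)$, we get $\lambda\ge2$ and
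$\Delta+n\le n_0-2$. So the right arrow in \eqref{eq:square} is an
isomorphism for $f\le g$, and hence so is the bottom one. Therefore
$\HF_{n_0}^{[a,\,b)}(G)\to\SH_{n_0}^{[a,\,b)}(B_R)$ is an isomorphism. The
same holds with $r$ in place of $R$ and the same $G$, and (i) follows.

(ii) Choose a profile $g$ with $g'<1$ and $g(0)<a$. As in \eqref{eq:upper},
no $H_f$ with $f\le g$ has an action in $[a,b)$.

(iii) By \eqref{eq:lower}, all orbits with action less than $b$ have
$\lambda>1$, and so $\Delta+n<n_0$. Apply Lemma \ref{lemma:degree}.
\end{proof}

\begin{Remark}
Part (i) is Proposition 4.2 in the preprint version of \cite{cgk}. The
statement there also admits the end point $b=-r$ (in our notation), although
its proof assumes $b>-r$. Part (iii), applied to $B_r$, shows that this end
point has to be excluded. This has no effect on Theorem \ref{thm:main}.
\end{Remark}

\end{document}
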